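\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\leT}{\leq_T}
\newcommand{\nleT}{\nleqslant_T}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\zom}{\emptyset^{(\omega)}}

\begin{document}

\title{The two-quantifier theory of the Turing degrees\\ with join and jump is not hyperarithmetical}
\author{Claude}
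\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existential theory of the Turing degrees with order, join and jump is decidable, and so is the two-quantifier theory with order and join alone. Shore and Slaman proved that the two-quantifier theory with all three symbols is undecidable. Their result leaves open whether this theory can be axiomatized, or is at least arithmetical.

We prove that the set of true $\forall\exists$ sentences is $\Pi^1_1$-hard. In particular it is not hyperarithmetical, and it computes true first-order arithmetic. We also obtain a two-quantifier sentence which separates the Turing degrees from the Turing degrees of the hyperarithmetical sets.
\end{abstract}

\section{Introduction}

This article is about how much can be said in the Turing degrees with one alternation of quantifiers. We write $\Dcal$ for the structure of the Turing degrees with the order $\leq$, the join $\vee$ and the jump $'$. Its full theory is as complicated as true second-order arithmetic, by a theorem of Simpson~\cite{Simpson}. However, many classical theorems about $\Dcal$ lie in a very small fragment of this theory.

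\begin{definition}
A sentence is $\forall\exists$ if it has the form $\forall \bar x\,\exists \bar y\,\theta$, where $\theta$ is a quantifier-free formula in the language $\{\leq,\vee,{}'\}$. The $\exists\forall$ sentences are defined dually. The \emph{two-quantifier theory} of $\Dcal$ is the set of $\forall\exists$ sentences true in $\Dcal$.
\end{definition}

For instance, Friedberg's jump inversion theorem and the Posner--Robinson theorem are $\forall\exists$, and the existence of a minimal degree is $\exists\forall$. We first recall what is known about such fragments, and then present the two facts on which our coding rests.

\subsection{Decidable and undecidable fragments}

In the language of the order alone, the two-quantifier theory is decidable, by work of Lerman and of Shore, while Schmerl showed that the three-quantifier theory is not (see~\cite{Lerman}). Jockusch and Slaman~\cite{JS93} proved that the two-quantifier theory stays decidable when the join is added. Building on work of Hinman and Slaman~\cite{HS}, Montalb\'an~\cite{Montalban} embedded every countable jump upper semilattice into $\Dcal$, and proved that the existential theory in the full language is decidable.

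Shore and Slaman~\cite{SS06} then showed that the two-quantifier theory of $\Dcal$ is undecidable, by coding the halting problem into it. As far as we know, no better lower bound was known, while the evident upper bound is $\Pi^1_2$. In particular, the theory might have been computably enumerable, so that a computable list of axioms would account for all the true $\forall\exists$ sentences.

There is a reason why direct codings stop at the halting problem. Whether an $\exists\forall$ sentence holds in \emph{some} jump upper semilattice is a $\Pi^0_1$ question, by the completeness theorem. To go further, one needs a property of $\Dcal$ which is not preserved by compactness arguments.

\subsection{Recurrent runs}

We shall code the following problem.

\begin{definition}
A \emph{counter system} $M$ consists of a number $k\geq 1$ of counters and a finite set of \emph{instructions}. An instruction is a triple $(J_0,J_-,J_+)$ of subsets of $\{0,\dots,k-1\}$. It can be executed when the counters in $J_0$ are zero and those in $J_-$ are positive. It then subtracts $1$ from the counters in $J_-$ and adds $1$ to those in $J_+$. A \emph{run} is an infinite sequence of instructions which can be executed in order, starting with all counters at zero. A run is \emph{recurrent} if it increments counter $0$ infinitely often.
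\end{definition}

The high complexity of recurrence is well known; see Harel~\cite{Harel}.

\begin{lemma}\label{lem:recurrence}
From an index of a primitive recursive tree $T\subseteq\omega^{<\omega}$ one can compute a counter system which has a recurrent run if and only if $T$ has an infinite path. Every recurrent run of this system computes a path through $T$.
\end{lemma}
\begin{proof}
Consider a nondeterministic register machine which stores a string $\sigma$, initially empty, and repeats the following. It guesses a number $m$, by incrementing a register in a loop which it may leave at any time. If $\sigma^\frown m\notin T$ it stops. Otherwise it replaces $\sigma$ by $\sigma^\frown m$ and increments counter $0$, which has no other use. To turn the machine into a counter system, add a counter for each line of the program but the first. This counter holds $1$ while the machine is at that line, and $0$ otherwise.
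\end{proof}

\subsection{Upper bounds of jump hierarchies}

The property of $\Dcal$ which defeats compactness is that the sequence of finite jumps of a set has a canonical limit.

\begin{lemma}[Enderton and Putnam~\cite{EP}]\label{lem:EP}
If $A^{(n)}\leT Z$ for every $n$, then $A^{(\omega)}\leT Z''$.
\end{lemma}
\begin{proof}
The relation $Y=X'$ is $\Pi^0_2$. So the set of pairs $(n,e)$ such that $\Phi^Z_e$ is total and equal to $A\oplus A'\oplus\dots\oplus A^{(n)}$ is $\Pi^0_2(Z)$. Given $n$, the oracle $Z''$ finds such an $e$.
\end{proof}

We use it as follows. A run is recorded along the jumps of two degrees $a$ and $b$. Two further parameters translate each of these hierarchies into the other, at half speed. A round trip therefore lowers every large finite level, and a universal sentence can say that no degree of large finite level survives the trip. If the run is not recurrent, then some degree which should have finite level bounds a whole hierarchy. By Lemma~\ref{lem:EP}, the degree $a^{(\omega)}$ then falls within the scope of the sentence, and it does survive the trip.

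\subsection{Summary of the results}

\begin{theorem}\label{thm:main}
From a counter system $M$ one can compute an $\exists\forall$ sentence $\varphi_M$ with the following properties.
\begin{enumerate}[(1)]
\item If $M$ has a recurrent run, then $\Dcal\models\varphi_M$.
\item If $\Ical\subseteq\Dcal$ is an ideal closed under the $\omega$-jump and $\Ical\models\varphi_M$, then $M$ has a recurrent run whose degree is in $\Ical$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hard}
The two-quantifier theory of $\Dcal$ is $\Pi^1_1$-hard under many-one reductions. In particular it is not hyperarithmetical, and true first-order arithmetic reduces to it.
\end{corollary}
\begin{proof}
Let $M$ be the system which Lemma~\ref{lem:recurrence} associates with $T$. By Theorem~\ref{thm:main} with $\Ical=\Dcal$, the tree $T$ is well-founded if and only if $\Dcal\models\neg\varphi_M$.
\end{proof}

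Thus no hyperarithmetical set of true axioms proves all the true $\forall\exists$ sentences.

\begin{corollary}
There is an $\exists\forall$ sentence which holds in $\Dcal$ and fails in the Turing degrees of the hyperarithmetical sets.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:recurrence} and Theorem~\ref{thm:main} to Kleene's primitive recursive tree with a path but no hyperarithmetical path.
\end{proof}

We do not determine the exact degree of the theory; see Question~\ref{q:exact}. Section~\ref{sec:hier} builds the two hierarchies, Section~\ref{sec:levels} defines their levels without quantifiers, and Section~\ref{sec:coding} proves Theorem~\ref{thm:main}. We often identify a set with its degree.

\section{Two independent jump hierarchies}\label{sec:hier}

We need sets each of whose jumps reveals new information, and which hide this information from the earlier jumps even in the presence of a strong oracle.

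\begin{definition}\label{def:layered}
A set $A$ is \emph{layered over $Z$}, with \emph{layers} $G_0,G_1,\dots$, if the following hold for every $n$.
\begin{enumerate}[(a)]
\item $G_n\leT A^{(n)}$.
\item $\bigoplus_{j>n}G_j$ is $1$-generic relative to $(A\oplus G_0\oplus\dots\oplus G_n\oplus Z)^{(n)}$.
\item If $\emptyset^{(n)}\leT X\leT Z$, $Y\leT Z$ and $Y\leT X\oplus A^{(n)}$, then $Y\leT X$.
\item If $\emptyset^{(n)}\leT X\leT Z$, then $(X\oplus A^{(n)})'\leT X'\oplus A^{(n+1)}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:pair}
For every set $R$ there are sets $A$ and $B$ such that $A$ is layered over $B^{(\omega+2)}\oplus R$ and $B$ is layered over $A^{(\omega+2)}\oplus R$.
\end{theorem}

We prove this in the first subsection. In the second, we use the layers to pass information from one hierarchy to the other at a prescribed speed.

\subsection{Forcing with iterated limits}

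Each bit of $G_j$ will be a $j$-fold limit of bits of $A$. Coding into the jumps of a generic set is a standard device, used for example in~\cite{HS,Montalban}. Lemma~\ref{lem:retag} below is a simple case of Steel's retagging method~\cite{Steel}.

A \emph{node} is a triple $(j,i,\sigma)$ with $j,i\in\omega$ and $\sigma\in\omega^{\leq j}$. Its \emph{height} is $j-|\sigma|$. It is a \emph{root} if $\sigma$ is empty, and a \emph{leaf} if its height is $0$. If it is not a leaf, its $s$-th \emph{child} is $(j,i,\sigma^\frown s)$.

A \emph{labeling} is a partial function which gives each node in its domain a \emph{label} in $\{0,1\}$ and, if the node is not a leaf, a \emph{threshold} in $\omega$. It must obey the following rule. If a node with threshold $t$ and its $s$-th child are both in the domain, then their labels are equal when $s\geq t$ and different when $s=t-1$. A \emph{condition} is a finite labeling.

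Any node can be added to a condition. Give it a label permitted by its parent, and a threshold $t$ such that no child of index at least $t-1$ is in the domain. In particular, a new root can be given either label. The total labelings form a Polish space, whose basic open sets are given by the conditions.

For a total labeling $\alpha$, let $A$ be the set of leaves labeled $1$, and let $G_j(i)$ be the label of the root $(j,i,\langle\rangle)$. We write $\alpha\uh h$ and $p\uh h$ for restrictions to the nodes of height at most $h$. The label of a node of positive height is the limit of the labels of its children, and its threshold is the least point from which they are constant. So $\alpha\uh h\leT A^{(h)}$, by induction on $h$.

Fix $N\in\omega$ and a set $Z$. We use the usual forcing relation for prenex arithmetical statements about $A\oplus\bigoplus_{j<N}G_j\oplus Z$. A $\Sigma^0_1$ statement says that some oracle computation halts, and $p$ forces it if the computation halts using only $Z$ and labels given by $p$. For $h\geq1$, a condition forces a $\Pi^0_h$ statement if no extension forces its negation, and it forces a $\Sigma^0_{h+1}$ statement if it forces some instance. For sufficiently generic $\alpha$, a statement is true if and only if some $p\subset\alpha$ forces it.

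Write $p\sim_h q$ if $p\uh h=q\uh h$, and $p$ and $q$ label the same roots of height less than $N$, with the same labels.

\begin{lemma}\label{lem:retag}
If $p\sim_{h+1}q$ and $p^*\supseteq p$, then there is a condition $q^*\supseteq q$ with $q^*\sim_h p^*$. Consequently, conditions related by $\sim_h$ force the same $\Sigma^0_{h+1}$ statements and, if $h\geq 1$, the same $\Pi^0_h$ statements.
\end{lemma}
\begin{proof}
Consider $q\cup(p^*\uh h)$. On nodes of height at most $h+1$ it is a restriction of $p^*$, and on nodes of height at least $h+1$ it equals $q$. A node and its child always lie together in one of these two ranges, so this is a condition. To obtain $q^*$, add the remaining roots of height less than $N$ which $p^*$ labels, with the same labels and with large thresholds.

The second assertion is clear for $h=0$. If it holds for $h$, then the first assertion gives it for $\Pi^0_{h+1}$ statements and $\sim_{h+1}$, hence also for $\Sigma^0_{h+2}$ statements.
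\end{proof}

\begin{lemma}\label{lem:generic}
For every $Z$ and comeager many $\alpha$, the set $A$ is layered over $Z$ with layers $G_0,G_1,\dots$.
\end{lemma}
\begin{proof}
Property (a) holds for every $\alpha$. Fix $n$. The other properties follow from meeting countably many dense sets.

For (b), take $N=n+1$ and let $G=\bigoplus_{j>n}G_j$. Fix a $\Sigma^0_{n+1}$ definition, relative to $A\oplus\bigoplus_{j\leq n}G_j\oplus Z$, of a set $W$ of binary strings. A condition $p$ determines a finite part $\rho$ of $G$. Suppose that some $p^*\supseteq p$ forces $\tau\in W$ for some string $\tau\supseteq\rho$. Extend $p\cup(p^*\uh n)$ to a condition $q$ which ensures $\tau\prec G$, by adding roots of height greater than $n$. Then $q\sim_n p^*$, so $q$ forces $\tau\in W$. If there are no such $p^*$ and $\tau$, then for generic $\alpha\supset p$ no string extending $\rho$ is in $W$. Thus $G$ meets or avoids $W$.

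For (c) and (d), take $N=0$ and consider statements which do not mention $Z$. Let $p^{(n)}$ be the partial function listing the values of $A^{(n)}$ which $p$ forces; for $n=0$ these are the labels which $p$ gives to leaves. Forcing a $\Sigma^0_n$ or $\Pi^0_n$ statement is a $\Sigma^0_n$ or $\Pi^0_n$ relation, so the graph of $p^{(n)}$ is $\emptyset^{(n)}$-computable, uniformly in $p$. By Lemma~\ref{lem:retag} it depends only on $p\uh n$. For generic $\alpha$ we have $A^{(n)}=\bigcup_{p\subset\alpha}p^{(n)}$. Let $\emptyset^{(n)}\leT X\leT Z$.

Suppose that $Y\leT Z$ and $\Phi^{X\oplus A^{(n)}}=Y$. By genericity, some $p\subset\alpha$ has no extension $q$ such that $\Phi^{X\oplus q^{(n)}}$ disagrees with $Y$. Then $X$ computes $Y(m)$ by searching for $q\supseteq p$ with $\Phi^{X\oplus q^{(n)}}(m){\downarrow}$. This proves (c).

For (d), let $S_e$ be the set of conditions $p$ with $\Phi_e^{X\oplus p^{(n)}}(e){\downarrow}$, and let $S_e^\perp$ be the set of conditions with no extension in $S_e$. Both are $X'$-computable, uniformly in $e$. By Lemma~\ref{lem:retag}, membership of $p$ in either set depends only on $p\uh(n+1)$. So by genericity some finite part of $\alpha\uh(n+1)$ is in $S_e\cup S_e^\perp$. The oracle $X'\oplus A^{(n+1)}$ can find such a part, and it lies in $S_e$ if and only if $e\in(X\oplus A^{(n)})'$.
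\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Consider pairs $(\alpha,\beta)$ of total labelings, with associated sets $A$ and $B$. The pairs for which the conclusion of Lemma~\ref{lem:generic} holds for $\alpha$ and $Z=B^{(\omega+2)}\oplus R$ form a Borel set, whose section at every $\beta$ is comeager. This set is comeager by the Kuratowski--Ulam theorem. So is the set obtained by exchanging $\alpha$ and $\beta$. Take a pair in both.
\end{proof}

\subsection{Passing between the hierarchies}\label{sec:transfer}

Until the end of Section~\ref{sec:levels}, fix $R$, $A$ and $B$ as in Theorem~\ref{thm:pair}. Let $G_j$ and $H_j$ be the layers of $A$ and $B$, and put
\[
U=A^{(\omega+2)}\oplus R,\qquad V=B^{(\omega+2)}\oplus R,\qquad \hat A_n=(A\oplus V)^{(n)},\qquad \hat B_n=(B\oplus U)^{(n)}.
\]
By (a) and (b) of Definition~\ref{def:layered},
\begin{equation}\label{eq:strict}
A^{(n+1)}\nleT\hat A_n\qquad\text{and}\qquad B^{(n+1)}\nleT\hat B_n.
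\end{equation}
For a nondecreasing function $f\leT R$, define
\[
P_f=\zom\oplus\bigoplus_j\bigl(G_j\mathbin{\triangle}B^{(f(j))}\bigr),\qquad
Q_f=\zom\oplus\bigoplus_j\bigl(H_j\mathbin{\triangle}A^{(f(j))}\bigr).
\]
Then $A^{(n)}\oplus P_f$ computes $B^{(f(n))}$. The next lemma says that little more can be extracted, even with the help of jumps. It uses two standard facts about generic sets (see~\cite{Jockusch}). If $T$ is $1$-generic relative to $E^{(k)}$, then $(E\oplus T)^{(k)}\equiv_T E^{(k)}\oplus T$. If $T$ is $1$-generic relative to $S\oplus Y$ and $Y\leT S\oplus T$, then $Y\leT S$.

\begin{lemma}\label{lem:transfer}
Let $f\leT R$ be nondecreasing, $X\leT U$, $Y\leT V$ and $n,k\in\omega$.
\begin{enumerate}[(1)]
\item If $X\leT\hat A_n$ and $Y\leT(X\oplus P_f)^{(k)}$, then $Y\leT\hat B_{f(n+k)+k}$.
\item If $Y\leT\hat B_n$ and $X\leT(Y\oplus Q_f)^{(k)}$, then $X\leT\hat A_{f(n+k)+k}$.
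\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it suffices to prove (1). We have $X\oplus P_f\equiv_T E\oplus T$, where
\[
E=X\oplus\zom\oplus\bigoplus_{j\leq n+k}\bigl(G_j\mathbin{\triangle}B^{(f(j))}\bigr),\qquad
T=\bigoplus_{j>n+k}\bigl(G_j\mathbin{\triangle}B^{(f(j))}\bigr).
\]
Let $W=A\oplus G_0\oplus\dots\oplus G_{n+k}\oplus V$. Then $E\leT W^{(n)}$, so $E^{(k)}\oplus Y\leT W^{(n+k)}$. The set $T$ is the symmetric difference of $\bigoplus_{j>n+k}G_j$ and a $V$-computable set. By (b), it is $1$-generic relative to $W^{(n+k)}$. The two facts above now give $Y\leT E^{(k)}\oplus T$, and then $Y\leT E^{(k)}$. Finally, $E\leT U\oplus B^{(f(n+k))}\leT\hat B_{f(n+k)}$.
\end{proof}

\section{Defining the levels}\label{sec:levels}

A universal quantifier ranges over all degrees, including those which lie between the levels of our hierarchies. We therefore look for a quantifier-free formula which isolates the pairs $(A^{(n)},B^{(n)})$. It will do so up to a harmless error.

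\begin{definition}
A pair $(X,Y)$ is \emph{matched at level $n$} if $X$ is arithmetical in $A$, $Y$ is arithmetical in $B$, and
\[
A^{(n)}\leT X\leT Y\oplus A^{(n)},\qquad B^{(n)}\leT Y\leT X\oplus B^{(n)}.
\]
In this case we call $X$ an \emph{$A$-point of level $n$}, and $Y$ a \emph{$B$-point of level $n$}.
\end{definition}

Let $\delta(x,y)$ be the following formula, with parameters $a,b,c,d,u,u_0,u_1,v,v_0,v_1$:
\[
a\leq x\leq u,u_0,u_1\quad\text{and}\quad b\leq y\leq v,v_0,v_1\quad\text{and}\quad y\leq x\vee c\quad\text{and}\quad x\leq y\vee d.
\]

\begin{theorem}\label{thm:delta}
The parameters can be chosen, with $a$, $b$, $u$, $v$ the degrees of $A$, $B$, $A^{(\omega)}$, $B^{(\omega)}$, so that $\delta$ holds exactly of the pairs which are matched at some level.
\end{theorem}

\subsection{Prescribing joins}

The set $P_f$ cannot serve as $c$, since part of a layer decodes part of the corresponding jump of $B$. We need a parameter which gives nothing in exchange for partial information. The following lemma provides one. It is a relative of the join theorem of Posner and Robinson~\cite{PR} and of the extension theorem of Jockusch and Slaman~\cite{JS93}. We include a proof, by the forcing method of Kumabe and Slaman (see~\cite{SS99}).

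\begin{lemma}\label{lem:rules}
Let $(K_i,L_i)_{i\in\omega}$ be pairs of sets, and let $\Kcal$ be a countable collection of sets. Call $Z$ \emph{closed} if for every $i$, $K_i\leT Z$ implies $L_i\leT Z$. There is a set $C$ such that:
\begin{enumerate}[(1)]
\item $L_i\leT K_i\oplus C$ for every $i$;
\item if $Y,Z\in\Kcal$, $Z$ is closed and $Y\leT Z\oplus C$, then $Y\leT Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build $C$ as a function from $\omega\times2^{<\omega}$ to $2^{<\omega}$. The values \emph{along $(i,W)$} are those at the arguments $(i,W\uh m)$, for $m\in\omega$. A condition is a triple $(\pi,k,S)$, where $\pi$ is a finite part of $C$, $k\in\omega$, and $S$ is a finite set of pairs $(i,W)$ with $i<k$ and $W\neq K_i$. An extension may enlarge all three components, subject to two constraints on the new values of $\pi$. Those along $(i,K_i)$, for $i<k$, must be initial segments of $L_i$. Those along a member of $S$ must be the empty string.

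The empty string is always an allowed value, so a generic filter yields a total function $C$. If $i<k$ and $m$ is large, then $(i,K_i\uh m)$ is not along any member of $S$, and it can be given any initial segment of $L_i$. So along $(i,K_i)$ almost all values of $C$ are initial segments of $L_i$, and their lengths are unbounded. This gives (1).

For (2), fix a closed $Z$, a set $Y\nleT Z$, a functional $\Phi$ and a condition $(\pi,k,S)$. We find an extension ensuring $\Phi^{Z\oplus C}\neq Y$. Let $(i_1,W_1),\dots,(i_r,W_r)$ list the members of $S$ together with the pairs $(i,K_i)$ such that $i<k$ and $K_i\nleT Z$. Choose $m_0$ such that $W\uh m_0\neq K_i\uh m_0$ for all $(i,W)\in S$.

Given a tuple of sets $\bar X=(X_1,\dots,X_r)$, call a finite $\pi^*\supseteq\pi$ \emph{$\bar X$-admissible} if its new values are empty along each $(i_j,X_j)$, and are initial segments of $L_i$ along $(i,K_i)$ whenever $i<k$ and $K_i\leT Z$. As $Z$ is closed, this is decidable from $Z\oplus\bar X$, uniformly in $\bar X$. Let $\Ccal$ be the class of tuples $\bar X$ such that $X_j\uh m_0=W_j\uh m_0$ for all $j$, and there are no $\bar X$-admissible $\pi_0,\pi_1$ and no $m$ with $\Phi^{Z\oplus\pi_0}(m){\downarrow}\neq\Phi^{Z\oplus\pi_1}(m){\downarrow}$. This is a $\Pi^0_1(Z)$ class.

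Case 1: $\bar W\notin\Ccal$. Then some $\bar W$-admissible $\pi^*$ makes $\Phi^{Z\oplus\pi^*}$ disagree with $Y$, and $(\pi^*,k,S)$ is the desired extension.

Case 2: $\bar W\in\Ccal$. The cone avoidance theorem of Jockusch and Soare~\cite[Theorem 2.5]{JS72}, relativized, says that a nonempty $\Pi^0_1(Z)$ class has a member whose join with $Z$ computes none of countably many given non-$Z$-computable sets. So there is $\bar X\in\Ccal$ such that $Z\oplus\bar X$ computes neither $Y$ nor any $K_i\nleT Z$. By this and the choice of $m_0$, we have $X_j\neq K_{i_j}$ for every $j$. We may therefore add all the pairs $(i_j,X_j)$ to $S$. Every finite part of $C$ extending $\pi$ is then $\bar X$-admissible. If $\Phi^{Z\oplus C}$ is total, $Z\oplus\bar X$ computes it by searching for admissible convergent computations, so it is not $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
By Spector's exact pair theorem~\cite{Spector}, there are degrees $u_0,u_1$ whose common lower bounds are exactly the degrees arithmetical in $A$. Choose $v_0,v_1$ likewise for $B$. Let $\Kcal$ consist of the sets arithmetical in $A\oplus B$. Let $c$ be given by Lemma~\ref{lem:rules} for the pairs $(A^{(i)},B^{(i)})$, and $d$ for the pairs $(B^{(i)},A^{(i)})$. By part (1) of that lemma, every matched pair satisfies $\delta$.

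Conversely, suppose that $\delta(X,Y)$ holds. Then $X$ computes $A$ and is arithmetical in $A$, so there is a largest $n$ with $A^{(n)}\leT X$. Likewise there is a largest $m$ with $B^{(m)}\leT Y$. By property (c) of $B$, we have $A^{(n+1)}\nleT X\oplus B^{(n)}$. Hence $X\oplus B^{(n)}$ is closed for the pairs defining $c$, and so $Y\leT X\oplus B^{(n)}\leT\hat B_n$. By~\eqref{eq:strict}, $m\leq n$. Symmetrically, $X\leT Y\oplus A^{(m)}$ and $n\leq m$. So $(X,Y)$ is matched at level $n$.
\end{proof}

\subsection{Reading functions on the levels}

We now check that points behave like the jumps which they approximate.

\begin{lemma}\label{lem:points}
Suppose that $(X,Y)$ is matched at level $n$. Then $(X',Y')$ is matched at level $n+1$. Moreover, $X\leT A^{(n)}\oplus\zom$ and $Y\leT B^{(n)}\oplus\zom$.
\end{lemma}
\begin{proof}
Since $\emptyset^{(n)}\leT Y\leT V$, property (d) of $A$ gives $A^{(n+1)}\leT X'\leT Y'\oplus A^{(n+1)}$. Next, take $k$ with $Y\leT B^{(k)}$. Then $X\leT(A^{(n)}\oplus\zom)\oplus B^{(k)}$, and property (c) of $B$ gives $X\leT A^{(n)}\oplus\zom$. The statements about $Y$ are symmetric.
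\end{proof}

\begin{corollary}\label{cor:read}
Let $f\leT R$ be nondecreasing, let $X$ be an $A$-point of level $n$, and let $Y$ be a $B$-point of level $m$. Then
\[
Y\leT X\oplus P_f\iff m\leq f(n),\qquad\qquad X\leT Y\oplus Q_f\iff n\leq f(m).
\]
\end{corollary}
\begin{proof}
As $X$ computes $G_n$, the set $X\oplus P_f$ computes $B^{(f(n))}\oplus\zom$. By Lemma~\ref{lem:points}, it computes $Y$ if $m\leq f(n)$. Conversely, suppose that $Y\leT X\oplus P_f$. Since $X\leT\hat A_n$, Lemma~\ref{lem:transfer} with $k=0$ gives $B^{(m)}\leT Y\leT\hat B_{f(n)}$. So $m\leq f(n)$ by~\eqref{eq:strict}. The second equivalence is symmetric.
\end{proof}

\section{Coding recurrent runs}\label{sec:coding}

We can now prove Theorem~\ref{thm:main}. Fix a counter system $M$ with $k$ counters. Following a machine by universal axioms about joins and jumps is the approach of Shore and Slaman~\cite{SS06}. The new part is in axioms (A4)--(A6), which enforce recurrence.

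\subsection{The sentence}

The existential variables of $\varphi_M$ are the ten parameters of $\delta$, three variables $p,q,r$, and variables $s_i,t_i$ for $i<k$. The parameter $s_i$ will count the increments of counter $i$, and $t_i$ its decrements.

We write $\forall x\in\Acal\ \psi$ for $\forall x\,\forall x^*\,(\delta(x,x^*)\to\psi)$, and $\forall y\in\Bcal\ \psi$ for $\forall y\,\forall y^*\,(\delta(y^*,y)\to\psi)$. Define
\begin{align*}
\mathrm{Same}(e,x)&:\quad \forall y\in\Bcal\ (y\leq x\vee e\ \leftrightarrow\ y\leq x'\vee e),\\
\mathrm{Up}(e,x)&:\quad \forall y\in\Bcal\ (y\leq x\vee e\ \leftrightarrow\ y'\leq x'\vee e).
\end{align*}
For an instruction $J=(J_0,J_-,J_+)$, let $\mathrm{Step}_J(x)$ be the conjunction of the following formulas, for $i<k$:
\begin{itemize}
\item $\mathrm{Up}(s_i,x)$ if $i\in J_+$, and $\mathrm{Same}(s_i,x)$ otherwise;
\item $\mathrm{Up}(t_i,x)$ if $i\in J_-$, and $\mathrm{Same}(t_i,x)$ otherwise;
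\item $\forall y\in\Bcal\ (y\leq x\vee s_i\to y\leq x\vee t_i)$, if $i\in J_0$;
\item $\forall y\in\Bcal\ (y\leq x\vee t_i\to y'\leq x\vee s_i)$, if $i\in J_-$.
\end{itemize}
The sentence $\varphi_M$ says that there are parameters satisfying these axioms.
\begin{enumerate}[label=(A\arabic*)]
\item $\delta(a,b)$, and $\forall x\,\forall y\,(\delta(x,y)\to\delta(x',y'))$.
\item $b\leq a\vee e$ and $b'\nleqslant a\vee e$, for each $e$ among the $s_i$ and $t_i$.
\item For all $x\in\Acal$, $\mathrm{Step}_J(x)$ holds for some instruction $J$ of $M$.
\item $b\leq a\vee p$ and $a\leq b\vee q$, and for all $x\in\Acal$ and $y\in\Bcal$,
\[
y\leq x\vee p\ \to\ y'\leq x''\vee p\qquad\text{and}\qquad x\leq y\vee q\ \to\ x'\leq y''\vee q.
\]
\item For all $x\in\Acal$ and $y\in\Bcal$, either $y\leq x\vee s_0$ or $x\leq y\vee r$.
\item For all $y\in\Bcal$, all $z\leq u''$ and all $w\leq v''$,
\[
\bigl[\,z\leq(y\vee r)''\ \text{ and }\ w\leq(z\vee p)''\ \text{ and }\ z\leq(w\vee q)''\,\bigr]\ \to\ a^{(7)}\nleqslant z.
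\]
\end{enumerate}
The choice of $J$ in (A3) is a finite disjunction. All the quantifiers in the axioms are universal and occur positively. So the prenex form of $\varphi_M$ is $\exists\forall$, and it is computable from $M$.

\subsection{From a run to parameters}

\begin{lemma}\label{lem:complete}
If $M$ has a recurrent run, then $\Dcal\models\varphi_M$.
\end{lemma}
\begin{proof}
Let $R$ code a recurrent run. Let $f_i^+(n)$ and $f_i^-(n)$ be the numbers of increments and decrements of counter $i$ in its first $n$ steps. As $f_0^+$ is unbounded, we can let $g(m)$ be the least $n$ with $f_0^+(n)\geq m$. Let $h(n)=\lfloor n/2\rfloor$. All these functions are nondecreasing and $R$-computable. Take $A$ and $B$ from Theorem~\ref{thm:pair}, take the parameters of $\delta$ from Theorem~\ref{thm:delta}, and put
\[
s_i=P_{f_i^+},\qquad t_i=P_{f_i^-},\qquad p=P_h,\qquad q=Q_h,\qquad r=Q_g.
\]
Then $\Acal$ and $\Bcal$ consist of the $A$-points and the $B$-points, and (A1) holds by Lemma~\ref{lem:points}.

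By Lemma~\ref{lem:points} and Corollary~\ref{cor:read}, axioms (A2)--(A5) become statements about levels. Axiom (A2) says that $f_i^\pm(0)=0$. If $x$ has level $n$, then $\mathrm{Same}(P_f,x)$ says that $f(n+1)=f(n)$, and $\mathrm{Up}(P_f,x)$ says that $f(n+1)=f(n)+1$. The last two clauses of $\mathrm{Step}_J(x)$ say that $f_i^+(n)\leq f_i^-(n)$ and that $f_i^-(n)<f_i^+(n)$, respectively. So (A3) holds, with $J$ the instruction executed at step $n$. Axiom (A4) holds since $h(n+2)=h(n)+1$. Axiom (A5) holds since $m>f_0^+(n)$ implies $n<g(m)$.

It remains to check (A6). Let $y,z,w$ satisfy its hypotheses, so that $z\leT U$ and $y,w\leT V$. If $y$ has level $m$, then $y\leT\hat B_m$, and Lemma~\ref{lem:transfer}(2) gives $z\leT\hat A_{g(m+2)+2}$. So there is a least $n$ with $z\leT\hat A_n$. By Lemma~\ref{lem:transfer}(1), $w\leT\hat B_\ell$, where $\ell=h(n+2)+2\leq n/2+3$. By Lemma~\ref{lem:transfer}(2), $z\leT\hat A_{h(\ell+2)+2}$. The minimality of $n$ yields
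\[
n\leq \ell/2+3\leq n/4+9/2,
\]
that is, $n\leq6$. Hence $z\leT\hat A_6$, and $A^{(7)}\nleT z$ by~\eqref{eq:strict}.
\end{proof}

\subsection{From parameters to a run}

In this direction the parameters are arbitrary degrees, and nothing from Sections~\ref{sec:hier} and~\ref{sec:levels} is used.

\begin{lemma}\label{lem:sound}
Let $\Ical$ be an ideal closed under the $\omega$-jump. If $\Ical\models\varphi_M$, then $M$ has a recurrent run whose degree is in $\Ical$.
\end{lemma}
\begin{proof}
Fix parameters satisfying the axioms in $\Ical$. By (A1), $\delta(a^{(n)},b^{(n)})$ holds for every $n$. So $a^{(n)}\in\Acal$, $b^{(n)}\in\Bcal$, $a^{(n)}\leq u$ and $b^{(n)}\leq v$.

For $e$ among the $s_i$ and $t_i$, let
\[
e[n]=\sup\{m: b^{(m)}\leq a^{(n)}\vee e\}.
\]
By (A2), $e[0]=0$. If $e[n]$ is finite, then $\mathrm{Same}(e,a^{(n)})$ implies $e[n+1]=e[n]$, and $\mathrm{Up}(e,a^{(n)})$ implies $e[n+1]=e[n]+1$. So all these values are finite, by (A3).

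Give counter $i$ the value $s_i[n]-t_i[n]$ at time $n$. Suppose that these values are nonnegative and that $\mathrm{Step}_J(a^{(n)})$ holds. Then $s_i[n]\leq t_i[n]$ for $i\in J_0$, and $t_i[n]<s_i[n]$ for $i\in J_-$. Thus $J$ can be executed, and it produces the values at time $n+1$, which are again nonnegative. We obtain a run by choosing, for each $n$, the first executable instruction which accounts for the changes in all the $s_i[n]$ and $t_i[n]$. This run is computable from the $\omega$-jump of the join of the parameters, so its degree is in $\Ical$.

Suppose that the run is not recurrent. Then there is $m$ such that $s_0[n]<m$ for all $n$. Let $y=b^{(m)}$. By (A5), $y\vee r$ bounds every $a^{(n)}$. Let $z=a^{(\omega)}$ and $w=b^{(\omega)}$, which are in $\Ical$. By (A4) and induction,
\[
b^{(n)}\leq a^{(2n)}\vee p\leq z\vee p\qquad\text{and}\qquad a^{(n)}\leq b^{(2n)}\vee q\leq w\vee q
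\]
for every $n$. So each of $u$, $y\vee r$ and $w\vee q$ bounds all the finite jumps of $a$, and each of $v$ and $z\vee p$ bounds all the finite jumps of $b$. By Lemma~\ref{lem:EP}, the degrees $y,z,w$ satisfy all the hypotheses of (A6). But $a^{(7)}\leq z$, a contradiction.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} together prove Theorem~\ref{thm:main}. A gap remains between our lower bound and the upper bound $\Pi^1_2$.

\begin{question}\label{q:exact}
Is the two-quantifier theory of $\Dcal$ a $\Pi^1_1$ set, and hence $\Pi^1_1$-complete?
\end{question}

For a positive answer it would suffice to show that every quantifier-free formula with parameters which has a solution in $\Dcal$ has one hyperarithmetical in the parameters. Our coding also depends on having the join as a function symbol, and it does not decide the case of the language $\{\leq,{}'\}$.

\end{document}
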